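\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Next}{\textnormal{\textsc{Next}}}
\newcommand{\Resolve}{\textnormal{\textsc{Resolve}}}
\numberwithin{equation}{section}

\title{Exact simulation of genealogies along a recombining genome in
  subquadratic time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
{\renewcommand{\thefootnote}{}
\footnotetext{\emph{AMS 2020 subject classification.} {\tt 92D15}
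  (Primary) {\tt 60J90, 65C05, 68W40} (Secondary).}
\footnotetext{\emph{Keywords and phrases.} Ancestral recombination
  graph, tree-valued process, exact simulation, Hudson's algorithm}}

\begin{abstract}
  The ancestral recombination graph describes the genealogical trees
  of $N$ sequences along a genome of scaled length $R$. For fixed $N$
  the number of different trees is of order $R$, but the known exact
  simulation methods take time roughly quadratic in $R$. Faster
  methods drop long-range dependencies and thereby change the law.
  For every $\eps>0$, we give an algorithm whose output has exactly
  the law of the sequence of trees, and whose expected running time is
  $O((N+R^{5/3})^{1+\eps})$. It follows only short-range linkage
  between pieces of ancestral material. Long-range linkage is sampled
  afterwards, where it is needed, and we show that the resulting
  recursion is subcritical.
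\end{abstract}

\section{Introduction}
Under neutral evolution in a large population of constant size, the
genealogy of a sample at one locus is Kingman's coalescent
\citep{Kingman1982}. With recombination, the genealogy changes from
locus to locus. The joint law of all these trees is given by the
ancestral recombination graph (ARG) of \cite{Hudson1983} and
\cite{GriffithsMarjoram1997}. Few quantities can be computed
explicitly in this model, so most of its applications rest on
simulation.

The standard exact method is Hudson's algorithm, which follows the
ancestral material of the sample into the past, one event at a time.
The implementation of \cite{Kelleher2016} handles very large samples,
but its running time is still roughly quadratic in the scaled length
$R$ of the genome; see \cite{Baumdicker2022}. The reason is that
ancestors carrying distant pieces of the genome merge and split again
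at a very high rate. Almost none of these events is visible in the
trees. Exact constructions along the genome \citep{WiufHein1999,
  ChenMaWang2014} meet the same difficulty, since a new branch can
join branches of all earlier trees.

This cost motivated the sequentially Markov coalescent
\citep{McVean2005, MarjoramWall2006} and its extensions with a longer
memory \citep{Chen2009, Staab2015}; see \cite{Terhorst2026} for recent
results on the former. These methods are fast, but they sample from a
different law. \cite{DPP2015} studied the exact sequence of trees as a
stochastic process along the genome. They traced the dependence
between distant trees to \emph{joint coalescences}, in which two
ancestors that both carry material at two loci merge. For disjoint
samples at loci a distance $r$ apart, this has probability of order
$r^{-2}$. An exact method has to produce such events at all distances,
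and they are caused by the short-lived mergers just described.

In this paper we show that exact simulation does not require quadratic
time. We give a construction which leaves most events of the ARG
unsampled, and prove that it has the right law (Theorem~\ref{T1}). For
a sample of size $N$, it leads to an algorithm with expected running
time $O((N+R^{5/3})^{1+\eps})$ (Theorem~\ref{T2}). We know of no
earlier exact method with running time $O(R^{2-c})$ for any $c>0$,
even for $N=2$.

Some of the ideas have predecessors. Searching the past for Poisson
objects whose lifetimes reach the present, and proving that the search
is subcritical, is the method of \cite{FFG2002} for loss networks.
Recursive sampling on demand is used for spin systems by
\cite{AnandJerrum2022}, and \cite{Staab2015} postpone recombination
events outside the current tree until they are needed. The new points
are a description of the ARG by links with independent lifetimes, a
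rule for a single event that can be discovered from several places,
and a count of the events which are discovered.

\begin{remark}[Notation]
  We write $[N]=\{1,\dots,N\}$. Constants $C$ may change from line to
  line. They may depend on fixed parameters such as $\eps$, but not on
  $N$ or $R$. An event holds \emph{with overwhelming probability}
  (w.o.p.) if its complement has probability $O(R^{-k})$ for every
  $k$, uniformly in $2\le N\le R^2$. Running time is measured in the
  usual model of exact simulation: a memory access, an arithmetic
  operation or comparison of real numbers, an evaluation of $\exp$ or
  $\log$, and drawing a uniform random variable each take unit time.
\end{remark}

\section{Ancestral material under recombination}
We first recall the model (Section~\ref{S:21}). We then separate
short-range from long-range linkage (Section~\ref{S:22}) and describe
the construction (Section~\ref{S:23}).

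\subsection{Lineages and trees}
\label{S:21}
We measure length so that the recombination rate is $1$ per unit
length. The genome is then $\G=[0,R)$.

\begin{definition}[Lineage process\label{def:X}]
  The process $X=(X_t)_{t\ge0}$ takes values in the finite partitions
  of $[N]\times\G$. Its blocks are called \emph{lineages}. The
  \emph{support} of a lineage is its projection to $\G$, and its
  \emph{hull} is the smallest interval containing the support. The
  process starts with the lineages $\{i\}\times\G$, $i\in[N]$, and has
  the following transitions.
  \begin{enumerate}[(i)]
  \item Each pair of lineages \emph{merges} at rate $1$.
  \item Each lineage is \emph{cut} at rate $dx$ at each point $x$ of
    its hull. It is replaced by its parts over $[0,x)$ and $[x,R)$.
  \end{enumerate}
  In the tree $\mathcal T^N_x$ at locus $x$, the leaves $i$ and $j$
  coalesce at the first time when $(i,x)$ and $(j,x)$ lie in the same
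  lineage.
\end{definition}

\noindent
The lineages are the particles of the ARG which carry ancestral
material. Hence $(\mathcal T^N_x)_{x\in\G}$ is the right-continuous
version of the process of trees with $N$ leaves in \cite{DPP2015}. The
restriction of $X$ to fewer leaves, or to a shorter genome, is again a
lineage process.

\begin{definition}[Segments and the tree sequence\label{def:seg}]
  A lineage is stored as a list of \emph{segments}. These are disjoint
  intervals which make up its support, each labelled by a node.
  Initially the $i$th lineage has one segment, labelled by the leaf
  $i$. A cut divides at most one segment. At a merger we pass to the
  common refinement of the two lists. If the supports overlap, we
  create one new node and record its time. On each interval of the
  overlap, we output two \emph{edges} from this node to the two old
  labels, and the new node becomes the label. Adjacent segments are
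  never joined.

  The nodes and edges form the \emph{tree sequence}. The tree
  $\mathcal T_x^N$ consists of the edges whose interval contains $x$.
  The tree sequence is complete at the first time $T_*$ at which the
  supports have total length $R$. We refer to the simulation of $X$
  jump by jump as \emph{Hudson's algorithm}.
\end{definition}

\subsection{Runs and links}
\label{S:22}
Fix a threshold $1\le L<R$ and a time interval $[\alpha,\beta]$.

\begin{definition}[Runs, ends and links]
  \leavevmode
  \begin{enumerate}
  \item Divide each lineage at all gaps in its support which are
    longer than $L$. The parts are called \emph{runs}. Two runs form a
    \emph{close pair} if their hulls have distance at most $L$. Such
    runs belong to different lineages.
  \item Each run has a \emph{left end} and a \emph{right end}, located
    at the endpoints of its hull. Ends are ordered by position, with
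    ties broken by the order of creation. When a run is cut, its ends
    are kept and two new ones are created. When runs fuse in a merger,
    the smallest left end and the largest right end are kept.
  \item A \emph{long pair} $p=(u,v)$ consists of a right end $u$ and a
    left end $v$ which lies at a distance $|p|>L$ to the right of $u$.
    It is a \emph{link} if $u$ and $v$ belong to consecutive runs of
    one lineage.
  \end{enumerate}
  We write $Y_t$ for the collection of runs at time $t$, with their
  ends and segments.
\end{definition}

\noindent
Thus $X_t$ is determined by $Y_t$ and the links. Each end belongs to
at most one link. Comparing the links before and after a merger, we
speak of the links it \emph{creates} and \emph{destroys}.

\begin{remark}[Effect of the transitions\label{rem:effect}]
  \leavevmode
  \begin{enumerate}
  \item A cut in the hull of a run changes $Y$ but no link. Any other
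    cut removes one link and does not change $Y$.
  \item Suppose that two lineages with no close pair between them
    merge. Then $Y$ does not change, no edge is output, and at least
    one link is created. A link is destroyed only if a run of the
    other lineage lies between its ends. In this case a shorter link
    is created at each of these ends.
  \item A lineage with $k$ runs has $k-1$ links. So in every merger,
    the number of links created exceeds the number destroyed by at
    most one.
  \end{enumerate}
\end{remark}

A link $\ell$ is cut at rate $|\ell|$. We may therefore fix its
lifetime in advance. Let each merger at time $s$ come with a vector
$E=(E_p)$ of independent standard exponential \emph{marks}, indexed by
the long pairs of $Y_{s-}$. A link $p$ created by this merger
\emph{expires} at time $s+E_p/|p|$, unless it is destroyed earlier.
The links present at time $\alpha$ receive independent marks in the
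same way. By the lack of memory of the exponential distribution, this
does not change the law of $X$.

\begin{definition}[Events and points\label{def:points}]
  \leavevmode
  \begin{enumerate}
  \item An \emph{event} at time $s$ is a cut $(s,a,x)$ of a run $a$ at
    a locus $x$ in its hull, or a merger $(s,\{A,B\},E)$ of two
    lineages. Events occur with the \emph{natural intensity}, which is
    $ds\,dx$ for cuts and $ds\,\P(E\in\cdot\,)$ for mergers.
  \item A \emph{point} at time $s$ is a cut $(s,a,x)$, or a triple
    $(s,p,E)$ where $p$ is a close pair or a long pair of $Y_{s-}$. We
    give the points the measure $\mu$ defined by the same formulas. If
    $p$ is a long pair, $E_p$ is called the \emph{own mark} of the
    point.
  \item A cut \emph{represents} itself. The point $(s,p,E)$
    \emph{represents} the merger $(s,\{A,B\},E)$ if either
    \begin{enumerate}[(a)]
    \item $p$ is the first close pair between $A$ and $B$, in the
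      lexicographic order of left ends, or
    \item there is no close pair between $A$ and $B$, and $p$ is one
      of the links which their merger creates.
    \end{enumerate}
  \end{enumerate}
\end{definition}

\noindent
The set of points depends only on $Y$. Each point represents at most
one event. Each event is represented by at least one point, and by
several only in case (b).

\subsection{The lazy construction}
\label{S:23}
The construction starts from a given state $X_\alpha$. It computes $Y$
in increasing time and stores its history. To \emph{inspect} a set of
points means to draw a Poisson process with intensity $\mu$ on the
part of this set which has not been inspected before. The points drawn
are called \emph{proposals}. Each proposal is later \emph{resolved},
that is, accepted or rejected.

We also keep a list of \emph{known links}, which initially consists of
the links of $X_\alpha$. A known link $\ell$ has a creation time
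$t^c_\ell$, an expiry time $t^e_\ell$, and a destruction time
$t^d_\ell$, which is $\infty$ until a destruction is recorded. It also
has a time $t^g_\ell$ up to which it has been \emph{guarded},
initially $t^c_\ell$. We put $t^*_\ell=t^e_\ell\wedge t^d_\ell$.

Two kinds of sets will be inspected in the past. Let
$m=\lceil\log_2(R/L)\rceil$. For an end $u$, a time $t$ and
$1\le i\le m$, the $i$th \emph{shell} is
\begin{multline*}
  \mathcal S_i(u,t)=\bigl\{(s,p,E):\ p\text{ is a long pair containing }u,\\
  2^{i-1}L<|p|\le 2^iL,\quad \alpha<s<t\le s+E_p/|p|\bigr\}.
\end{multline*}
The shells contain the points which could create a link at $u$ that
lasts until time $t$. The \emph{guard set} of a link $\ell$ on a time
interval $J$ is
\[
  \mathcal G(\ell,J)=\bigl\{(s,p,E):\ p\text{ is a long pair sharing
    an end with }\ell,\ |p|\le|\ell|,\ s\in J\bigr\}.
\]
It is inspected in two steps, one for each end of $\ell$. By
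Remark~\ref{rem:effect}.2, it contains a representative of every
merger without a close pair which would destroy $\ell$ during $J$.

\begin{definition}[Lazy construction\label{def:lazy}]
  \leavevmode
  \begin{enumerate}
  \item \emph{Main loop.} Inspect the cuts and the close-pair points
    of the present $Y$, from the current time until the first
    proposal, and move the current time there. If the proposal is a
    cut, accept it and update $Y$. Otherwise apply \Resolve{} to it.
    Repeat until time $\beta$ is reached. Then call $\Next(u,\beta)$
    for every right end $u$ of $Y_\beta$, and assemble the lineages
    from the links returned.
  \item The procedure $\Next(u,t)$ finds the link at the end $u$ at
    time $t-$.
    \begin{enumerate}[(N1)]
    \item While there are unresolved proposals with time less than
      $t$, apply \Resolve{} to the earliest one. Then look for a known
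      link $\ell$ at $u$ with $t^g_\ell<t\wedge t^*_\ell$. If there is
      one, \emph{guard} it: inspect
      $\mathcal G(\ell,(t^g_\ell,t\wedge t^*_\ell))$, set
      $t^g_\ell=t\wedge t^*_\ell$, and repeat (N1).
    \item If a known link $\ell$ at $u$ has $t^c_\ell<t\le t^*_\ell$,
      return it.
    \item If this call has inspected all $m$ shells, return
      $\emptyset$. Otherwise inspect the next shell
      $\mathcal S_i(u,t)$, in the order $i=1,\dots,m$, and go to (N1).
    \end{enumerate}
  \item The procedure \Resolve{} treats a proposal $(s,p,E)$ by two
    walks. Both start from the two runs of $Y_{s-}$ involved in $p$.
    The \emph{right walk} calls $\Next(u,s)$ for the smaller right end
    $u$ of its two current runs. If the answer is $\emptyset$, it
    stops. Otherwise it replaces the run of $u$ by the run at the
    other end of the link, and continues. The \emph{left walk} is the
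    mirror image.
    \begin{enumerate}[(R1)]
    \item Carry out both walks. If the proposal was found in a shell
      at the end $u$, begin with the walk whose first call is
      $\Next(u,s)$. If $p$ is a long pair and the very first call
      returns a link of length at most $|p|$, reject at once.
    \item Treat the two sequences of visited runs as lineages. Accept
      the proposal if it represents their merger, and no other point
      representing this merger had been inspected before the proposal
      was drawn. Otherwise reject it.
    \item On acceptance, add the created links to the known links and
      set $t^d_\ell=s$ for the destroyed ones. If $p$ is a close pair,
      also update $Y$ and output the edges.
    \end{enumerate}
  \end{enumerate}
\end{definition}

\begin{remark}[Interpretation]
  A merger which creates several links can be discovered from each of
  them. By (R2), the place inspected first decides whether it happens.
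  This gives the merger the correct rate. It also ensures that an
  event inserted into the past never contradicts an earlier answer.
  Marks are drawn only when they are used.
\end{remark}

\section{Main results}

\begin{theorem}[Exactness\label{T1}]
  Let $1\le L<R$ and $0\le\alpha<\beta<\infty$, and fix the state
  $X_\alpha$. The lazy construction terminates almost surely. It can
  be coupled with $(X_t)_{\alpha\le t\le\beta}$ so that, almost
  surely, it computes $(Y_t)_{\alpha\le t\le\beta}$, the nodes and
  edges created during $[\alpha,\beta]$, and the lineages of
  $X_\beta$.
\end{theorem}

\begin{theorem}[Simulation in subquadratic time\label{T2}]
  For every $\eps>0$ there are a constant $C$ and a randomized
  algorithm with the following properties. Given $N\ge2$ and $R\ge1$,
  its output has exactly the law of the tree sequence of the ARG with
  $N$ leaves on a genome of length $R$. Its expected running time is
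  at most
  \[
    C\,(N+R^{5/3})^{1+\eps}.
  \]
\end{theorem}

\begin{remark}[What is simulated]
  The output contains all trees with their branch lengths, and it
  records which nodes are shared between trees. In particular, joint
  coalescences at all distances have their exact joint law. Sequence
  data are obtained as usual by putting mutations on the edges. A
  continuous non-uniform recombination map is covered by a change of
  coordinates on $\G$.
\end{remark}

\begin{remark}[The exponent $5/3$]
  Here is the heuristic for fixed $N$. Computing $Y$ costs about $RL$.
  Ends have density about $1/\log L$ along the genome, so a call which
  inspects all shells draws about $\log(R/L)/\log L$ proposals. On
  balance, each proposal causes at most two such calls. The recursion
  is therefore subcritical if $2\log(R/L)<\log L$, that is, if
  $L>R^{2/3}$.

  We do not claim that $5/3$ is optimal, and it remains open whether
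  $R^{1+o(1)}$ can be achieved. The result is asymptotic. We have not
  compared the algorithm with existing software.
\end{remark}

\section{Preliminaries}
This section contains three estimates for the process $X$. Throughout,
$R$ is a large integer, $2\le N\le R^2$, and
\[
  T=(\log R)^2,\qquad M=(\log R)^3,\qquad
  B(t)=M\Bigl(1+\frac1{t+1/N}\Bigr).
\]
Note that $|B'|\le B^2/M$ and $\int_0^{T+1}B(t)\,dt\le C(\log R)^5$.

\subsection{The number of lineages meeting an interval}
Let $K_t(I)$ be the number of lineages of $X_t$ whose support meets
$I$. The number of ancestors of a sequence in equilibrium was studied
by \cite{WiufHein1997}, whose simulations suggested the order
$|I|/\log|I|$, and by \cite{Derrida1999}, who used mean-field theory
among other approximations. We need an upper bound which holds at all
times. Its constant determines the exponent in Theorem~\ref{T2}.

\begin{lemma}[A barrier for $K$\label{l:K}]
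  Fix $\theta\in(0,1)$. For $d\ge0$, let $f=f_t(d)\ge B(t)$ be the
  solution of
  \begin{equation}\label{eq:f}
    \theta f\log\bigl(f/B(t)\bigr)=d.
  \end{equation}
  Then w.o.p., $K_t(I)\le f_t(|I|)$ for all $t\le T$ and all intervals
  $I=[a,b)\subseteq\G$ with integer endpoints.
\end{lemma}

\begin{proof}
  The solution $f$ increases with $d$ and with $B$. From \eqref{eq:f}
  we obtain
  \begin{equation}\label{eq:fbounds}
    M\le f\le\max(eB,d/\theta),\qquad d\le \frac{f^2}{M},\qquad
    |\partial_tf|\le \frac{f|B'|}{B}\le\frac{f^2}{M}.
  \end{equation}
  Integrating the inverse function gives
  $\int_0^df_t(x)\,dx=fd-\int_B^f\theta y\log(y/B)\,dy$, and hence
  \begin{equation}\label{eq:fint}
    2\int_0^df_t(x)\,dx-df=\frac\theta2(f^2-B^2).
  \end{equation}

  Let $\zeta$ be the first time at which the asserted bound fails. Fix
  $I=[a,b)$ of length $d$, and put $D_t=K_t(I)-f_t(d)$ and
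  $w=(\log R)^2$. Then $D_0\le-w$. The process $K_t(I)$ decreases by
  one at rate $\binom{K_t(I)}2$. It increases by one when a lineage
  meeting both $[a,x)$ and $[x,b)$ is cut at $x$. By inclusion and
  exclusion, this happens at rate
  \[
    \int_a^b\bigl(K_t([a,x))+K_t([x,b))-K_t(I)\bigr)\,dx.
  \]
  Suppose that $t<\zeta$ and $D_t\ge-w$. Rounding $x$ to integers and
  using \eqref{eq:fbounds} and \eqref{eq:fint}, we bound this rate by
  \[
    2\int_0^df_t(x)\,dx+2f-d(f-w)
    \le\Bigl(\frac\theta2+\frac{2+w}M\Bigr)f^2
    =(\theta+o(1))\frac{f^2}2 .
  \]
  The rate of decrease is at least $(1-o(1))f^2/2$. Define $\lambda>0$
  by $e^{-\lambda}=\sqrt\theta$. The drift of $e^{\lambda D_t}$,
  including the motion of $f_t$, is then at most
  \[
    e^{\lambda D_t}\,\frac{f^2}2
    \Bigl((e^\lambda-1)(\theta-\sqrt\theta)+o(1)\Bigr)<0 .
  \]
  If $t<\zeta$ and $D_t<-w$, the drift is at most $R^Ce^{-\lambda w}$
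  by \eqref{eq:fbounds}. Therefore
  \[
    \P(D_{\zeta\wedge T}\ge0)\le\E[e^{\lambda D_{\zeta\wedge T}}]
    \le(1+TR^C)e^{-\lambda w}.
  \]
  Summing over the at most $R^2$ intervals bounds $\P(\zeta\le T)$ as
  required.
\end{proof}

\subsection{The number of segments in a lineage}
The next proof compares the number of mergers needed to assemble a set
of loci with the length they span. These two quantities also govern
the equilibrium expansion of \cite{Lambert2021}.

\begin{lemma}[Lineages have few segments\label{l:size}]
  Fix $\delta>0$. Then w.o.p., no lineage has more than $R^\delta$
  segments at any time $t\le T$.
\end{lemma}

\begin{proof}
  Generate the cuts which hit a support by a Poisson process $\Xi$ of
  unit intensity on $(0,\infty)\times\mathbb N\times\G$. An atom
  $(s,j,x)$ cuts, at time $s$ and at $x$, the $j$th lineage whose
  support contains $x$, if there is one. Such a cut puts a \emph{left
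  tag} with position $x$ on the left part, and a \emph{right tag} on
  the right part. Tags are kept in mergers. In later cuts they go to
  the side on which their position lies. By induction, every endpoint
  of a segment, other than $0$ and $R$, is the position of a tag on
  the same lineage.

  Let $\Omega=\{(s,j):s\le T+1,\ j\le3B(s)\}$. Its measure $\Lambda$
  is at most $C(\log R)^5$. By Lemma~\ref{l:K} for intervals of length
  one, w.o.p.\ all tags up to time $T$ come from atoms in
  $\Omega\times\G$. Fix $k\ge2$. Let $W$ be the number of sets of $k$
  such atoms whose right tags lie on one lineage at some time
  $t\le T$. By the multivariate Mecke formula,
  \[
    \E[W]=\Lambda^k\int_{x_1<\dots<x_k}q(x_1,\dots,x_k)\,dx_1\cdots dx_k .
  \]
  Here $q$ is the probability of this event for $k$ atoms
  $(s_i,j_i,x_i)$ added to $\Xi$, where the $(s_i,j_i)$ are
  independent and uniform on $\Omega$.

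  Let $O_t$ be the number of these $k$ tags which exist at time $t$,
  minus the number of lineages carrying them. Then $O_0=0$, and $q$ is
  the probability that $O$ reaches $k-1$ by time $T$. Mergers raise
  $O$ by one at rate at most $\binom k2$. An added atom can raise $O$
  only if it falls on a lineage carrying one of the other tags, and
  then by one. Before time $T$, an added atom which has not yet
  occurred falls on a given index $j$ at rate at most one. So $O$
  increases at rate at most $k^2$.

  Let $g_1\le\dots\le g_{k-1}$ be the ordered lengths of the intervals
  $(x_i,x_{i+1})$. Call such an interval \emph{spanned} if some
  lineage carries one of the $k$ tags on each side of it. If $c$
  intervals are spanned, the others divide the positions into $k-c$
  groups, and no lineage has tags in two groups. Since $k-O_t$ counts
  the missing tags and the tagged lineages, $k-O_t\ge k-c$. Hence
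  $c\ge O_t$. When $O_t=i\ge1$, some spanned interval thus has length
  at least $g_i$, and $O$ decreases at rate at least $g_i$.

  So $O$ is dominated by the stationary birth and death chain on
  $\{0,\dots,k-1\}$ with birth rate $k^2$ and death rates $g_i$. Let
  $\pi$ be its equilibrium, and let $i_0$ be the number of $i$ with
  $g_i\le k^2$. Then
  \[
    \pi(k-1)\le\frac{\pi(k-1)}{\pi(i_0)}=\prod_{i=1}^{k-1}\min(1,k^2/g_i).
  \]
  The chain enters $k-1$ at mean rate $\pi(k-1)g_{k-1}$, so
  $q\le(1+TR)\pi(k-1)$. For large $R$ this gives
  \[
    \E[W]\le\Lambda^k(1+TR)\,R\,\bigl(k^2(1+\log R)\bigr)^{k-1}\le R^3 .
  \]
  The same holds for left tags. A lineage with more than $R^\delta$
  segments has at least $(R^\delta-1)/2$ tags of one kind. By Markov's
  inequality, the probability that this happens with tags from
  $\Omega\times\G$ is at most $C_kR^{3-\delta k}$. Since $k$ is
  arbitrary, the lemma follows.
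\end{proof}

\subsection{The time to completion}

\begin{lemma}[Tail of $T_*$\label{l:tail}]
  For $t\ge1$, we have $\P(T_*>t)\le CN^2Rt^2e^{-t/2}$.
\end{lemma}

\begin{proof}
  By a union bound over pairs of leaves, it suffices to treat $N=2$.
  Divide $\G$ into $\lceil Re^{t/2}\rceil$ intervals of length at most
  $e^{-t/2}$. In each of them, cuts hit a support at rate at most
  $2e^{-t/2}$. Two such cuts occur by time $t$ with probability at
  most $4t^2e^{-t}$. Otherwise each locus in the interval has the same
  history up to time $t$ as the left endpoint, or as the left limit at
  the right endpoint. At each of these, the two leaves have not
  coalesced with probability $e^{-t}$. Now sum over the intervals.
\end{proof}

\section{Proof of Theorem~\ref{T1}}
We first check termination (Section~\ref{S:51}). Next, we complete the
information gathered by the construction to a process with the law of
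$X$ (Section~\ref{S:52}). Finally, we show that all answers of the
construction are true for this process (Section~\ref{S:53}).

\subsection{Termination}
\label{S:51}
Let $Q$ be the number of connected components of the supports at time
$\alpha$, plus the number of cuts in the main loop which hit a
support. The supports have total length at most $NR$, so the second
term is dominated by a Poisson variable with mean $NR(\beta-\alpha)$.
No other step increases the number of components. Hence there are
never more than $Q$ runs, and the set of all points has measure at
most $(\beta-\alpha)(2Q^2+RQ)$.

Lay the newly inspected sets one after the other on a half-line,
according to their measure. The proposals then form an initial piece
of a Poisson process $\Pi$ of unit rate. So their number is at most
\begin{equation}\label{eq:crude}
  \Pi\bigl((\beta-\alpha)(2Q^2+RQ)\bigr)<\infty .
\end{equation}
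The resolution of a proposal at time $s$ leads only to resolutions at
times less than $s$. Hence the recursion is not circular, and each
proposal is resolved once. A walk moves in one direction and makes at
most $2Q$ calls. A call inspects at most $m$ shells and guards each
known link at most once. So the construction terminates.

\subsection{Completing a transcript}
\label{S:52}
A \emph{transcript} $\tau$ consists of the marks of the initial links,
and the ordered list of the sets inspected so far together with their
proposals. In this section we regard all marks of a proposal as drawn.
We take the inspected sets to be disjoint, by removing from each one
the earlier ones. We will use the following fact:
\begin{equation}\label{eq:inj}
  \text{Two points of one inspected set never represent the same event.}
\end{equation}
In the main loop this is clear from Definition~\ref{def:points}. In
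the other inspections, all long pairs share an end, and a merger
creates at most one link at a given end.

\begin{definition}[Completion of a transcript]
  Given $\tau$, the process $X^\tau$ starts from $X_\alpha$ with the
  given marks. It evolves in increasing time, and links expire
  according to their marks. Given $X^\tau_{s-}$, call an event at time
  $s$ \emph{covered} if it is represented by a point in an inspected
  set.
  \begin{enumerate}[(i)]
  \item Events which are not covered occur with their natural
    intensity, using independent randomness.
  \item A covered event occurs if and only if its first inspected
    representative is a proposal. We then say that this proposal is
    \emph{executed}.
  \end{enumerate}
  A point which is not a point for the runs of $X^\tau_{s-}$
  represents nothing.
\end{definition}

\begin{lemma}[Inspections do not change the law\label{l:law}]
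  Let $\tau_k$ be the transcript after $k$ inspections, or the final
  transcript if there are fewer. Then $X^{\tau_k}$, averaged over
  $\tau_k$, has the law of $(X_t)_{\alpha\le t\le\beta}$.
\end{lemma}

\begin{proof}
  For $k=0$ no event is covered, and the claim is clear. Now condition
  on $\tau_k$. This determines the next set $S$ to be inspected. We
  show that $X^{\tau_{k+1}}$, averaged over the Poisson process on
  $S$, has the law of $X^{\tau_k}$.

  Reveal this Poisson process in increasing time, together with
  $X^{\tau_{k+1}}$. Events covered by $\tau_k$ obey the same rule in
  both processes, because $S$ comes last in the order of inspection.
  Events not covered by $\tau_{k+1}$ occur with their natural
  intensity in both. By \eqref{eq:inj}, each remaining event has
  exactly one representative in $S$, and it occurs when this point is
  a proposal. The correspondence between these events and points
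  preserves the measure, and at time $s$ it depends only on the state
  at time $s-$. So these events also occur with their natural
  intensity, as they do in $X^{\tau_k}$. The two jump processes thus
  have the same transition rules, and hence the same law.

  A step of the main loop ends at the time of its first proposal. This
  is a stopping time for the filtration just used, so the same
  argument applies with $S$ cut off at that time.
\end{proof}

\subsection{Correctness of the answers}
\label{S:53}
Let $\tau$ be the final transcript. Since $\tau_k=\tau$ for all large
$k$, Lemma~\ref{l:law} shows that $X^\tau$ has the law of $X$.
Theorem~\ref{T1} therefore follows from the next lemma. We ignore the
null event that two of the random times involved coincide.

\begin{lemma}[The records are true\label{l:true}]
  Almost surely, the following statements hold.
  \begin{enumerate}
  \item The computed process $Y$ and the computed edges are those of
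    $X^\tau$.
  \item Each call $\Next(u,t)$ returns the link of $X^\tau_{t-}$ at
    $u$, or $\emptyset$ if there is none.
  \item A proposal is accepted if and only if it is executed. In this
    case it creates and destroys the recorded links.
  \end{enumerate}
\end{lemma}

\begin{proof}
  We use induction over the finitely many times of proposals and the
  time $\beta$, in increasing order. Let $t$ be such a time, and
  assume the claims for all earlier ones. By Remark~\ref{rem:effect},
  the runs of $X^\tau$ change only through cuts of runs and mergers
  with a close pair. These events are covered by the main loop. So
  claim 1 holds up to time $t-$.

  Consider the moment at which a call $\Next(u,t)$ returns. By (N1),
  all proposals drawn so far with time less than $t$ have been
  resolved. Suppose that an event of $X^\tau$ before time $t$ has a
  representative which has been inspected by this moment. Then so has
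  its first inspected representative, which is an executed proposal.
  By induction,
  \begin{equation}\label{eq:known}
    \text{such an event has already been accepted and recorded.}
  \end{equation}

  Suppose the call returns $\ell$. This link is initial or, by
  induction, was created in $X^\tau$. It has not expired before $t$,
  and it has been guarded on $(t^c_\ell,t)$. A merger destroying it
  before $t$ would be represented in the main loop or in a guard set
  of $\ell$. By \eqref{eq:known} we would have $t^d_\ell<t$, contrary
  to (N2). So $\ell$ is a link of $X^\tau_{t-}$.

  Suppose the call returns $\emptyset$, although $X^\tau_{t-}$ has a
  link $\ell$ at $u$. Either $\ell$ is initial, or the merger which
  created it is represented in the main loop or in one of the shells
  $\mathcal S_i(u,t)$. All of these have been inspected, so $\ell$ is
  known by \eqref{eq:known}. By induction, no destruction of $\ell$
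  before $t$ is recorded. Hence (N2) would have returned a link. This
  proves claim 2 at time $t$.

  Now consider a proposal $(t,p,E)$, and let $A$ and $B$ be the
  lineages of its two runs. Suppose it is rejected in (R1). Then one
  end of the long pair $p$ already has a link of length at most $|p|$.
  So $p$ is not created by a merger without a close pair, and the
  proposal represents nothing. This always happens if $A=B$.

  Otherwise $A\ne B$ and both walks are carried out. When the right
  walk stops, one lineage, say $B$, has no further run to the right.
  The last visited run of $A$ has a larger right end than every run of
  $B$. The remaining runs of $A$ on the right therefore have distance
  more than $L$ from $B$, and the merger changes neither them nor the
  links leading to them. The same holds on the left. So the visited
  runs contain all close pairs between $A$ and $B$, and they determine
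  the links which the merger creates and destroys. Hence (R2) is
  exactly the condition for execution, and (R3) records the correct
  changes. Cuts are always both accepted and executed. This proves
  claims 3 and 1 at time $t$.
\end{proof}

\section{Proof of Theorem~\ref{T2}}
We apply the lazy construction on a bounded number of time intervals
(Section~\ref{S:61}). The main step is a bound on the number of
proposals (Section~\ref{S:62}). It remains to account for the cost of
the individual operations (Section~\ref{S:63}).

\subsection{The algorithm}
\label{S:61}
We may simulate a longer genome and restrict the output. So it
suffices to treat large integers $R$ with $N\le R^{5/3}$. For fixed
$\delta\in(0,1/10)$, we will obtain the expected running time
$O(R^{5/3+4\delta})$.

Let $\gamma_j=3^{-j-1}$, and let $J$ be the first index with
$\gamma_J\le\delta$. Put
\[
  t_j=R^{-\gamma_j},\qquad L_j=R^{2/3+\gamma_j/3+\delta}
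  \qquad(0\le j\le J),\qquad t_{J+1}=T .
\]
Since $\gamma_{j+1}=\gamma_j/3$, we have
\begin{equation}\label{eq:budget}
  RL_jt_{j+1}\le R^{5/3+2\delta},\qquad 0\le j\le J .
\end{equation}
The algorithm is as follows.
\begin{enumerate}[(i)]
\item Run Hudson's algorithm on $[0,t_0]$.
\item For $j=0,\dots,J$, run the lazy construction on $[t_j,t_{j+1}]$
  with threshold $L_j$. Start from the lineages computed before, and
  use new randomness.
\item If the tree sequence is not complete at time $T$, finish with
  Hudson's algorithm.
\end{enumerate}
By Theorem~\ref{T1} and the Markov property, the algorithm can be
coupled with $X$ so that it outputs the tree sequence of $X$.

Fix $j$, and write $L=L_j$ and $\gamma=\gamma_j$. Divide $\G$ into
\emph{windows} of length $h=\lfloor L/\log R\rfloor$; the last one may
be shorter. Let $\theta=1-\delta$. Let $\kappa h$ be the solution $f$
of \eqref{eq:f} for $d=h$, with $B(t)$ replaced by its upper bound
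$2MR^\gamma$ on $[t_j,\infty)$. Then
\begin{equation}\label{eq:kappa}
  \kappa=\frac{1+o(1)}{(1-\delta)\bigl(\frac23(1-\gamma)+\delta\bigr)\log R},
  \qquad
  m\log2=\Bigl(\frac{1-\gamma}3-\delta+o(1)\Bigr)\log R .
\end{equation}

Call a state of $Y$ \emph{good} if each window contains at most
$\kappa h$ left ends and at most $\kappa h$ right ends, and the hulls
of the runs have total length at most $RL$. A right end on the
boundary of two windows is counted in the left one.

On the event of Lemma~\ref{l:K}, $Y_t$ is good throughout
$[t_j,t_{j+1}]$. Indeed, at most $\kappa h$ lineages meet a window,
and each has at most one end of each kind there. Moreover, a run whose
hull contains $x$ has support within distance $L$ of $x$. So at most
$\kappa(2L+2h)\le L$ hulls contain $x$.

In a good state, an interval of length $d\ge L$ contains at most
$\kappa(d+2h)\le2\kappa d$ ends of each kind. In particular, there are
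at most $R$ runs. In a close pair, the larger left end lies in the
hull of the other run or at most $L$ to the right of it. So the number
of close pairs is at most
\begin{equation}\label{eq:close}
  \sum_{\text{runs }a}2\kappa\bigl(|\text{hull of }a|+L\bigr)\le RL .
\end{equation}

\subsection{The number of proposals}
\label{S:62}
In this section we halt the construction on $[t_j,t_{j+1}]$ as soon as
$Y$ is not good. This can happen only between two steps of the main
loop, when all calls have returned. All quantities below are then
integrable, since the set of points has bounded measure.

Each inspected set is chosen before its proposals are drawn. Hence the
expected sum of a non-negative function over the proposals is at most
the expected sum of its $\mu$-integrals over the inspected sets. We
use this repeatedly.

Suppose that a proposal at time $s$ was found in $\mathcal S_i(u,t)$.
Its resolution begins with the call $\Next(u,s)$. We call the
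inspections of the shells $1,\dots,i-1$ in that call \emph{repeated}.
All other inspections of shells are called \emph{fresh}.

\begin{lemma}[Measure of the inspected sets\label{l:mass}]
  There is a number $\sigma=(1+o(1))\kappa\log2$ such that the
  following statements hold.
  \begin{enumerate}
  \item Every shell has measure at most $\sigma$. The integral of the
    own mark over a shell is at most $2\sigma$.
  \item The new parts of the repeated shells of a proposal $(s,p,E)$
    have total measure at most $4\kappa E_p$.
  \item A guard set $\mathcal G(\ell,J)$ has measure at most
    $4\kappa|\ell||J|$. The same bound holds for the integral of the
    own mark over it.
  \end{enumerate}
\end{lemma}

\begin{proof}
  1. Consider $\mathcal S_i(u,t)$ and let $d=2^{i-1}L$. Number the
  windows which meet the relevant range of positions by
  $k=0,\dots,\lceil d/h\rceil$, moving away from $u$. At any time,
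  window $k$ contains at most $\kappa h$ possible partners of $u$.
  Their distance from $u$ is at least $d_k=d+(k-1)h$. So the measure
  of the shell is at most
  \[
    \sum_k\kappa h\int_0^\infty e^{-d_kr}\,dr=\sum_k\frac{\kappa h}{d_k}
    =\kappa\bigl(\log2+O(h/L)\bigr).
  \]
  For the integral of the own mark, $e^{-z}$ is replaced by the
  decreasing function $(1+z)e^{-z}$. This doubles the bound.

  2. Let the proposal be found in $\mathcal S_i(u,t)$. For $l<i$, the
  shell $\mathcal S_l(u,t)$ has already been inspected. So a new point
  $(s-r,p',E')$ of $\mathcal S_l(u,s)$ satisfies
  $r\le E'_{p'}/|p'|<r+t-s$. With $d=2^{l-1}L$, these points have
  measure at most
  \[
    2\kappa d\int_0^\infty 2d\,(t-s)\,e^{-dr}\,dr=4\kappa d\,(t-s).
  \]
  The sum over $l<i$ is at most $4\kappa|p|(t-s)\le4\kappa E_p$.

  3. At any time, at most $4\kappa|\ell|$ long pairs are involved, and
  the marks are unrestricted.
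\end{proof}

\noindent
By \eqref{eq:kappa},
\begin{equation}\label{eq:subcrit}
  2m\sigma\le\frac{1-3\delta}{1-\delta}+o(1)\le1-2\delta+o(1).
\end{equation}
We now introduce the following counts.
\begin{itemize}
\item $Z_0$ is $R$ plus the number of close-pair proposals. The term
  $R$ bounds the number of initial links, and also the number of calls
  at the final time.
\item $Z_1$ is the number of proposals found in fresh shells. Of
  these, $Z_1'$ were not the only proposal of their inspection.
\item $Z_2$ is the number of proposals found in repeated shells or in
  guard sets.
\end{itemize}
Put $Z=Z_0+Z_1+Z_2$. The next lemma is deterministic.

\begin{lemma}[Counting shells\label{l:count}]
  There are at most $3mZ$ inspections of shells. The number $F$ of
  fresh ones satisfies
  \[
    F\le(2m+1)Z+m(Z_1'+2Z_2).
  \]
\end{lemma}

\begin{proof}
  A call which returns $\emptyset$ inspects $m$ shells. If it belongs
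  to a resolution, charge them to the proposal being resolved. Such a
  call ends a walk, so a proposal receives at most $2m$ in this way.
  The calls at the final time which return $\emptyset$ contribute at
  most $mR$.

  Suppose a call returns a link after inspecting $i\ge1$ shells. Its
  last shell contained a proposal, since otherwise the outcome of (N2)
  would not have changed. Charge the $i$ shells to such a proposal. A
  proposal found in shell $i$ is thus charged at most $2m+i\le3m$ in
  total. Any other proposal is charged at most $2m$. This proves the
  first claim.

  To count fresh shells, subtract from the charge of each proposal the
  number of its repeated shells that are inspected. Let $(s,p,E)$ be
  the only proposal found in an inspection of $\mathcal S_i(u,t)$, and
  assume that its repeated shells contain no proposal. We show that
  its remaining charge is at most $2m+1$.

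  When this proposal was drawn, (N1) had just been completed. There
  was no other unresolved proposal before time $t$, and each known
  link $\ell$ at $u$ was guarded up to $t\wedge t^*_\ell$. So the
  proposal is resolved immediately, and step (N1) of the call
  $\Next(u,s)$ does nothing. There are two cases.
  \begin{itemize}
  \item Step (N2) returns a link $\ell$ at once. Then $|\ell|<|p|$,
    since otherwise the proposal would lie in a guard set of $\ell$
    which had been inspected before. So the proposal is rejected in
    (R1), and its charge is at most $i\le m$.
  \item Otherwise the call inspects all $i-1$ repeated shells, because
    they contain no proposal. The remaining charge is at most
    $2m+i-(i-1)$.
  \end{itemize}
  At most $Z_1'+Z_2$ proposals from shells are not alone in their
  inspection. At most $Z_2$ have a proposal in their repeated shells.
  Each of these is charged at most $3m$, and the bound on $F$ follows.
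\end{proof}

A single merger can create many links, and all of them may have to be
guarded. The next lemma shows that this costs little on average.

\begin{lemma}[Repeated shells and guard sets\label{l:guard}]
  We have $\E[Z_2]\le C\kappa\,\E[Z]$.
\end{lemma}

\begin{proof}
  Let $W_1$ and $W_2$ be the sums of the own marks of the proposals
  found in shells and in guard sets, respectively. Let
  $V=\sum_\ell|\ell|(t^g_\ell-t^c_\ell)$, summed over all known links
  at the end of the construction. By Lemmas~\ref{l:mass}
  and~\ref{l:count} and by \eqref{eq:subcrit},
  \begin{equation}\label{eq:WV}
    \begin{gathered}
      \E[Z_2]\le4\kappa\,\E[W_1+V],\qquad \E[W_2]\le4\kappa\,\E[V],\\
      \E[W_1]\le6m\sigma\,\E[Z]\le3\,\E[Z].
    \end{gathered}
  \end{equation}
  Call a known link \emph{primary} if its mark is the own mark of the
  proposal which created it, and \emph{secondary} otherwise. Primary
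  links contribute at most $W_1+W_2$ to $V$. Let $V'$ be the
  contribution of the secondary links, including the initial ones.

  We reveal the mark of a secondary link $\ell$ only as far as the
  construction uses it. It is first used in (R2). For a given time and
  long pair, the inspected points are those whose own mark exceeds
  some threshold, possibly $0$ or $\infty$. So acceptance gives at
  most an upper bound on the mark of $\ell$. After that, new
  information on the mark is needed only when $\ell$ is guarded. Such
  a step reveals whether $\ell$ expires before $t\wedge t^d_\ell$, and
  if so, when.

  Before each guarding step, the conditional law of the mark is
  therefore a standard exponential law restricted to an interval with
  left endpoint $|\ell|(t^g_\ell-t^c_\ell)$. This law has hazard rate
  at least one. So the expected increase of $V'$ in the step is at
  most the probability that the step reveals the expiry of $\ell$.
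  Hence $\E[V']\le\E[H]$, where $H$ is the number of guarding steps
  which reveal an expiry.

  At most $Z_2$ of these steps find a proposal. Consider one which
  does not. Every merger which could destroy $\ell$ before its expiry
  now has an inspected representative. All proposals drawn so far with
  time less than $t^e_\ell$ have been resolved, and none has destroyed
  $\ell$. By (R2), $\ell$ will never be recorded as destroyed. By
  Remark~\ref{rem:effect}.3, the number of known links which are never
  destroyed is at most the number of initial links plus the number of
  accepted mergers. This is at most $Z$. So $H\le2Z$.

  Together with \eqref{eq:WV}, this gives
  $\E[V]\le5\,\E[Z]+4\kappa\,\E[V]$. Since $\kappa\to0$, the claim
  follows.
\end{proof}

\begin{proposition}[Subcriticality\label{P:sub}]
  For large $R$, we have $\E[Z]+\E[V]\le CR^{5/3+2\delta}$.
\end{proposition}

\begin{proof}
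  By Lemma~\ref{l:mass}.1, $\E[Z_1]\le\sigma\E[F]$. A Poisson variable
  $P$ with mean at most $\sigma$ has
  $\E[P;P\ge2]\le\E[P(P-1)]\le\sigma^2$. So
  $\E[Z_1']\le\sigma^2\E[F]\le3m\sigma^2\E[Z]$. By
  Lemmas~\ref{l:count} and~\ref{l:guard} and by \eqref{eq:subcrit},
  \begin{align*}
    \E[Z]&\le\E[Z_0]+(2m+1)\sigma\,\E[Z]+m\sigma\,\E[Z_1'+2Z_2]+\E[Z_2]\\
         &\le\E[Z_0]+(2m\sigma+C\kappa)\,\E[Z]
          \le\E[Z_0]+(1-\delta)\,\E[Z].
  \end{align*}
  Thus $\E[Z]\le\E[Z_0]/\delta$. By \eqref{eq:close},
  $\E[Z_0]\le R+RLt_{j+1}$. Now use \eqref{eq:budget}, and the bound
  $\E[V]\le C\,\E[Z]$ from the previous proof.
\end{proof}

\subsection{The running time}
\label{S:63}

\paragraph{Data structures.}
We keep the left ends and the right ends in persistent balanced search
trees with subtree sizes \citep{Driscoll1989}. These return, in
logarithmic time, the $k$th end in a given range of positions at a
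given past time. Unresolved proposals, and the known links at each
end, are kept in search trees ordered by the relevant times.

Each inspection of a shell or a guard set is stored at the end
concerned. We have to decide whether a point $(s,p,E)$ was inspected
before a given inspection. For shells of the appropriate index, this
asks for a stored time in $(s,s+E_p/|p|]$. For guard sets, it asks for
a stored interval containing $s$ whose link has length at least $|p|$.
Together with the serial number of the inspection, these are
orthogonal range queries in at most four dimensions. Range trees
support such queries and insertions in polylogarithmic amortized time
\citep{Bentley1980, BentleySaxe1980}.

\paragraph{Drawing the proposals.}
We use thinning. For a shell with distances in $(d,2d]$, draw a
Poisson process of \emph{candidates} $(s,k,y)$ with $s<t$,
$k\le2\kappa d$ and $y\ge d(t-s)$, with intensity $ds\,e^{-y}dy$ for
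each $k$. Their mean number is at most $2\kappa$. A candidate refers
to the $k$th possible partner at time $s$, with own mark $y$. Keep it
if this partner exists, and the point lies in the shell and in no
earlier set. A guard set $\mathcal G(\ell,J)$ is treated in the same
way, with at most $4\kappa|\ell||J|$ candidates on average.

In the main loop, we choose runs with the appropriate weights from a
balanced tree. Cuts are drawn directly, and close pairs by thinning
the bound in \eqref{eq:close}. The total rate is at most $2RL$. If a
state which is not good has occurred, we replace the bounds on the
number of ends by the largest number of runs so far. So the sampling
is always exact.

By Lemma~\ref{l:count}, Proposition~\ref{P:sub} and \eqref{eq:budget},
the expected number of candidates drawn while $Y$ is good is at most
$CR^{5/3+2\delta}$.

\paragraph{The typical event.}
Let $\mathcal A$ be the event that the conclusions of Lemmas~\ref{l:K}
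and~\ref{l:size} hold for the coupled process $X$, and that there are
at most $R^4$ proposals. While $Y$ is good, the set of points has
measure at most $3R^2T$. Hence $\mathcal A$ holds w.o.p.

On $\mathcal A$, the halting in Section~\ref{S:62} does not occur. A
cut handles at most $R^\delta$ segments. A resolution handles
$O(R^\delta)$ runs, segments, links and calls of its own. Each
guarding step is either the last one for its link, or the current call
returns this link. So there are $O(R^\delta Z)$ calls and guarding
steps, and $O(mZ)$ inspections of shells. All data structures have
polynomial size. By Proposition~\ref{P:sub}, step (ii) of the
algorithm contributes at most $R^{5/3+3\delta}(\log R)^C$ to the
expected running time on $\mathcal A$.

In step (i), as long as the bound of Lemma~\ref{l:K} holds, cuts occur
at rate at most $Rf_t(R)$. By \eqref{eq:fbounds}, their expected
number is at most
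\[
  R\int_0^{t_0}\bigl(eB(t)+R/\theta\bigr)\,dt\le CR^{5/3}.
\]
The number of mergers is at most $N$ plus the number of cuts. On
$\mathcal A$, each event costs $O(R^\delta\log R)$. So step (i)
contributes $O(R^{5/3+\delta}\log R)$.

\paragraph{The exceptional events.}
Let $Q_t$ be $N$ plus the number of cuts up to time $t$ which hit a
support. Then $Q_t-N$ is dominated by a Poisson variable with mean
$NRt$. The numbers of runs and segments, and all rates, are bounded by
polynomials in $R$ and $Q_t$. Together with \eqref{eq:crude}, this
shows that the running time of steps (i) and (ii) has second moment at
most $R^C$. By the Cauchy--Schwarz inequality, its expectation on
$\mathcal A^c$ is $o(1)$.

For the same reason, the cost of Hudson's algorithm on $[t,t+1]$ has
second moment at most $(Rt)^C$ for $t\ge1$. By Lemma~\ref{l:tail} and
$T=(\log R)^2$, the expected cost of step (iii) is at most
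\[
  \sum_{k\ge0}\bigl(R(T+k)\bigr)^C\,\P(T_*>T+k)^{1/2}=o(1).
\]
The total expected running time is therefore $O(R^{5/3+4\delta})$.
Since $\delta$ can be taken arbitrarily small, Theorem~\ref{T2}
follows. \qed

\end{document}
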